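\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{Weak near-unanimity terms without local finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mar\'oti and McKenzie proved that locally finite Taylor varieties have weak near-unanimity terms. We show that only the abelian part of the variety needs to be finite. Every idempotent variety has a ring over which its terms act as affine maps. If the signature is finite and this ring is finite of characteristic $c$, then for all large $n$ the variety has an $n$-ary weak near-unanimity term exactly when $n$ is coprime to $c$.

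It follows that an arbitrary variety is congruence meet-semidistributive if and only if it has weak near-unanimity terms of two consecutive arities with the same binary part. In particular, every congruence distributive variety has weak near-unanimity terms of almost all arities.
\end{abstract}

\keywords{variety; Maltsev condition; weak near-unanimity term; meet-semidistributivity; compatible relation}

\maketitle

\section{Introduction}

The subject of this article is the existence of weak near-unanimity terms in varieties that need not be locally finite. We first recall the notions involved and what is known about them.

Varieties are written in calligraphic letters and algebras in bold face. The full idempotent reduct of $\var V$ is $\var V_{\Id}$. An idempotent term $w$ of arity at least two is a {\em weak near-unanimity term}, or {\em WNU term}, if
$$w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y).$$
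We call this common binary term the {\em binary part} of $w$. A variety is {\em congruence meet-semidistributive} if its congruence lattices satisfy
$$\alpha\wedge\beta=\alpha\wedge\gamma\ \Rightarrow\ \alpha\wedge\beta=\alpha\wedge(\beta\vee\gamma).$$
A variety $\var V$ is {\em Taylor} if $\var V_{\Id}$ does not interpret in the variety of sets.

Hobby and McKenzie \cite{HM} singled out six classes of locally finite varieties. Three of them are the Taylor varieties, the Hobby-McKenzie varieties, and the varieties that are $n$-permutable for some $n$. The other three arise by intersecting these with the meet-semidistributive varieties. Which descriptions of these classes survive without local finiteness?

For the first three classes, Gyenizse, Mar\'oti and Z\'adori \cite{GMZ} give descriptions by the connectivity of compatible reflexive digraphs, valid for all varieties. For the remaining three one has to understand meet-semidistributivity. In the locally finite case, its best known description is the second part of the following theorem.

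\begin{theorem}[Mar\'oti and McKenzie \cite{MM}]\label{MM}
Let $\var V$ be a locally finite variety.
\begin{enumerate}
\item $\var V$ is Taylor if and only if it has a WNU term.
\item $\var V$ is congruence meet-semidistributive if and only if it has WNU terms of all but finitely many arities.
\end{enumerate}
\end{theorem}

The condition in (2) can be replaced by the existence of a ternary and a $4$-ary WNU term with the same binary part \cite{KKVW}. The proofs of these results, like the later proof of (1) by absorption \cite{BK}, use finiteness throughout.

Neither part of Theorem \ref{MM} holds verbatim for all varieties. Abelian groups have a Maltsev term but no WNU term. Rational vector spaces have WNU terms of all arities and are not meet-semidistributive. Moreover, identities can be lost for reasons that have nothing to do with modules. Kazda \cite{Ka} showed that a WNU term of arity at least three implies no non-trivial linear condition given by one equation. So the Siggers and cyclic terms of finite Taylor algebras do not exist in general.

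For arbitrary varieties the following is available.

\begin{theorem}[Kearnes and Szendrei \cite{KS}, Lipparini \cite{L}]\label{KS}
A variety is congruence meet-semidistributive if and only if it satisfies an idempotent Maltsev condition that fails in every non-trivial variety of modules.
\end{theorem}

The closest earlier work is that of Ol\v s\'ak. He found a weakest non-trivial idempotent condition \cite{O1}. He also characterized meet-semidistributivity by his $(m+n)$-terms \cite{O2}, which we recall before Proposition \ref{terms}. We know of no earlier result that provides a WNU term in every meet-semidistributive variety, or even in every congruence distributive variety.

We prove that WNU terms exist as soon as the module-like part of a variety is finite. This part is measured by a ring $R(\var V)$. Let $\var V$ be idempotent and of finite signature, and let $R(\var V)$ be finite of characteristic $c$. Our main result, Theorem \ref{main}, says that the large arities of WNU terms of $\var V$ are exactly the large integers coprime to $c$.

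The ring is finite for locally finite Taylor varieties and zero for meet-semidistributive varieties. So the theorem contains the existence statements in both parts of Theorem \ref{MM}. It also shows that an arbitrary variety is meet-semidistributive if and only if it has WNU terms of two consecutive arities with the same binary part; see Theorem \ref{sd}.

A WNU term corresponds to a constant tuple in the relation freely generated by the tuples $(x,\dots,x,y,x,\dots,x)$. We view membership in this relation as a game. Starting from a suitable constant tuple, a player can steer all but a few coordinates to prescribed values. The prescribed values are redundant enough to correct the few errors.

In Section 2 we introduce the ring and the game, and extend Ol\v s\'ak's terms to characteristic $c$. In Section 3 we prove three lemmas on the game, and then the main theorem and its consequences. Section 4 sums up and states two questions.

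\section{Preliminaries}

In this section $\var V$ is an idempotent variety, and $\alg F$ is its free algebra on $x$ and $y$. We identify $F$ with the set of binary terms. For $a\in F$ and an element $z$ of a free algebra with $x$ among its generators, we write $az$ for $a(x,z)$. For a word $w=a_1\cdots a_d$ over $F$, we put $wz=a_1(a_2(\cdots(a_dz)))$.

For an $m$-ary term $t$, let $t_j\in F$ be the result of substituting $y$ for the $j$-th variable and $x$ for all others. The list $(t_1,\dots,t_m)$ is the {\em profile} of $t$. Lists are treated as multisets, and $+$ denotes their union. The one-element list $(y)$ is the profile of the unary term.

A {\em unit tuple} has one entry $y$, and $x$ elsewhere. Clearly, an $m$-tuple over $F$ is a profile if and only if it lies in the subalgebra of $\alg F^m$ generated by the unit tuples.

Let $R(\var V)$ be the abelian group generated by $F$, subject to the relations
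$$t_1+\dots+t_m=y\qquad\text{for all terms }t.$$
The image $[a]$ of $a\in F$ is its {\em weight}. The weight of a list is the sum of the weights of its entries. The next lemma is the usual linearization of a clone.

\begin{lemma}\label{ring}
$R(\var V)$ is a ring with $0=[x]$, $1=[y]$ and $[a][b]=[ab]$. For every $m$-ary term $t$ and all $b_1,\dots,b_m\in F$,
$$[t(b_1,\dots,b_m)]=[t_1][b_1]+\dots+[t_m][b_m].$$
Hence sending $t$ to $\sum_j[t_j]\xi_j$ interprets $\var V$ in the variety of $R(\var V)$-modules.
\end{lemma}

\begin{proof}
The first binary projection has profile $(y,x)$, so $[x]=0$. For a non-empty set $I$ of variables of $t$, let $t_I$ be obtained by substituting $y$ for the variables in $I$ and $x$ for the others. Identifying the variables in $I$ gives a term whose profile consists of $t_I$ and the $t_j$ with $j\notin I$. Therefore $[t_I]=\sum_{j\in I}[t_j]$.

We apply this to $t(b_1(x_1,y_1),\dots,b_m(x_m,y_m))$ with $I=\{y_1,\dots,y_m\}$, and get
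$$[t(b_1,\dots,b_m)]=\sum_j[t_jb_j].$$
In particular, $\sum_j[t_jb]=[b]$. Applying it to $a(x_0,t(x_1,\dots,x_m))$ with $I=\{x_1,\dots,x_m\}$ gives $\sum_j[at_j]=[a]$. So $(a,b)\mapsto[ab]$ respects the defining relations in both arguments, and induces a biadditive product. This product is associative and has identity $[y]$. The displayed formula shows that composition of terms corresponds to composition of linear maps.
\end{proof}

The {\em characteristic} of a ring is the additive order of $1$. Thus the zero ring has characteristic $1$.

We use the following known fact: a finite abelian algebra in a Taylor variety has a Maltsev term. See Chapter 7 of \cite{HM}, or \cite{BKS}.

\begin{lemma}\label{affine}
Suppose that $R(\var V)$ is finite, or that $\var V$ is a locally finite Taylor variety. Then $R(\var V)$ is finite, each of its elements is the weight of a binary term, and $\var V$ has a ternary term $p$ with $[p_1]=[p_3]=1$.
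\end{lemma}

\begin{proof}
An interpretation of $\var V$ in sets yields a homomorphism $R(\var V)\to\mathbb Z$ with $1\mapsto1$. So $\var V$ is Taylor in both cases, and the set $S$ of weights is finite.

By Lemma \ref{ring}, $S$ carries an algebra of $\var V$ that is a subreduct of a module, and hence is abelian. Let $p$ be a Maltsev term of this algebra. From $p(1,0,0)=p(0,0,1)=1$ we get $[p_1]=[p_3]=1$. Then $p(g,0,g')=g+g'$, so the finite set $S$ is a subgroup. Since it generates $R(\var V)$, it equals $R(\var V)$.
\end{proof}

\begin{lemma}\label{relation}
Let $m\geq0$ be an integer, and let $X$ be a list of weight $m\cdot1$. Then for some $q$ there are profiles $\nu_1,\dots,\nu_q,\mu_1,\dots,\mu_{q+m}$ such that
$$X+\nu_1+\dots+\nu_q=\mu_1+\dots+\mu_{q+m}.$$
\end{lemma}

\begin{proof}
In the free abelian group on $F$ we have
$$X-my=\sum_{i\leq\alpha}(\mu_i-y)-\sum_{i\leq\beta}(\nu_i-y)$$
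for some profiles $\mu_i$ and $\nu_i$. Move the negative summands to the other side, and regard each remaining $y$ as a profile. This gives the claim with $q=\alpha+\beta$.
\end{proof}

We now describe the game. A position is a tuple $\mathbf z$ over an algebra of $\var V$. In a {\em move}, the player writes $\mathbf z=t(\mathbf z^1,\dots,\mathbf z^m)$ for a term $t$, and an opponent selects one of the {\em outcomes} $\mathbf z^j$ as the next position.

We say that $\mathbf z$ can be {\em forced} into a set $S$ if the player has a strategy that reaches $S$ in a bounded number of moves. By induction on the number of moves, $\mathbf z$ then lies in the subalgebra generated by $S$.

By idempotence, the player can leave any coordinate unchanged in all outcomes. We only mention the coordinates that change. The following moves occur repeatedly.

\begin{itemize}
\item {\em Reading with $t$.} Let $I_1,\dots,I_m$ be disjoint, possibly empty sets of coordinates, where each $i\in I_j$ holds a value $t_j(p_i,q_i)$. In outcome $j$, the coordinates $i\in I_j$ {\em read $1$} and become $q_i$. The coordinates $i$ of the other sets {\em read $0$} and become $p_i$.
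\item {\em Reading alone.} A coordinate holding $a(p,q)$ becomes $p$ or $q$, as the opponent chooses.
\item {\em Evaluating.} Coordinates that hold the same term are forced, one operation symbol at a time, to hold one and the same variable.
\end{itemize}

If $m$ coordinates hold $t_1z,\dots,t_mz$, then reading with $t$ leaves exactly one $z$ among them, and $x$ elsewhere.

For $c=1$, the terms in the next proposition are Ol\v s\'ak's $(m+n)$-terms. The method of proof, by semirings and common expansions, is also his \cite{O2}.

\begin{proposition}\label{terms}
Let $c\geq1$, and suppose that $c\cdot1=0$ in $R(\var V)$. Then there are terms $f,g_0,\dots,g_c$ such that the profile of $f$ is the union of the profiles of $g_0,\dots,g_c$.
\end{proposition}

\begin{proof}
The finite multisets of words over $F$ form a semiring under union and concatenation. Its identity $1$ consists of the empty word. An {\em expansion step} replaces one word $vv'$ by the words $vav'$, where $a$ runs through a profile. The equivalence $\equiv$ generated by these steps is a semiring congruence, and $\mu\equiv1$ for every profile $\mu$. We write $A\leq B$ if $A+D\equiv B$ for some $D$. This preorder is compatible with both operations. Every letter is $\leq1$, since it occurs in a profile.

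\smallskip\noindent{\bf Claim 1.} {\em $1+c\equiv1$.}

By Lemma \ref{relation} for the empty list, there is a list with two partitions into profiles,
$$\nu_1+\dots+\nu_k=\mu_1+\dots+\mu_{k+c}.$$
In particular, $k\equiv k+c$. Let $\pi=\mu_1\cdots\mu_{k+c}$. A word $w$ of $\pi$ takes one entry from each $\mu_j$. Two of these entries, say $a$ and $a'$, are distinct entries of the same $\nu_i$. Hence $2w\leq a+a'\leq1$.

Every word $w$ of $\pi^k$ therefore satisfies $kw\leq2^kw\leq1$. Writing $1\equiv kw+D$, we obtain $1+cw\equiv(k+c)w+D\equiv1$. We apply this to all words of $\pi^k$ in turn, and get $1\equiv1+c\pi^k\equiv1+c$.

\smallskip\noindent{\bf Claim 2.} {\em Equivalent multisets have a common expansion.}

A {\em parallel step} expands each word of a multiset at most once. Suppose that a word $vv'v''$ is expanded to $v\mu v'v''$ in one parallel step, and to $vv'\nu v''$ in another. Both results can be brought to $v\mu v'\nu v''$ by one further parallel step. So parallel steps have the diamond property, and the claim follows.

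\smallskip\noindent{\bf Claim 3.} {\em If $X$ is an expansion of $1$, then $(wy)_{w\in X}$ is a profile.}

We show that this tuple can be forced to a unit tuple by reading first letters only. In such a move, a coordinate that reads $1$ drops its first letter, and a coordinate that reads $0$ becomes $x$.

For $X=1$ there is nothing to do. Suppose that we have such a strategy for $X$, and that a word $vv'$ is expanded by the profile of $t$. We treat the new coordinates as the single old one until they have dropped $v$ or have become $x$. As soon as they have dropped $v$, we read with $t$. Exactly one of them survives, holding $v'y$, and we resume the old strategy. This proves the claim.

\smallskip
By Claims 1 and 2, some expansion of $1$ is a union of $c+1$ expansions of $1$. Claim 3 now gives the terms.
\end{proof}

\section{Main results}

Until the end of the proof of Theorem \ref{main}, $\var V$ is an idempotent variety of finite signature, and $R=R(\var V)$ is finite of characteristic $c$. We fix terms $f,g_0,\dots,g_c$ as in Proposition \ref{terms}. Constants implied by the $O$-notation depend only on $\var V$. The {\em height} of a term is its depth as a tree of basic operations.

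A {\em bundle} is a set of $c$ coordinates that hold the same value. A strategy for single coordinates also applies to bundles, by treating all members of a bundle alike.

Our first lemma provides exact control over the number of copies of an element. For $d\geq0$, let $W_d$ be the set of words $a_d\cdots a_1$ in which $a_i$ is an entry of the profile of $g_{i\bmod(c+1)}$. Entries in different places of a profile count as different letters. A {\em block of level $d$ over $z$} is a family of coordinates holding the values $wz$, $w\in W_d$. A {\em partial block} is a subfamily of a block.

\begin{lemma}\label{blocks}
Let $e\geq1$, and consider disjoint blocks of level $(c+1)e$ over $z$. In each of the following cases, the coordinates involved can be forced to hold the stated number of copies of $z$, and $x$ elsewhere.
\begin{enumerate}
\item A partial block: at most one copy.
\item $1+cj$ blocks, where $0\leq j<2^e$: exactly one copy.
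\item $cJ$ blocks, where $J<2^e$: exactly $cj$ copies, for any prescribed $j$ with $1\leq j\leq J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the coordinates of a block of level $d\geq1$ read their first letters with $g_{d\bmod(c+1)}$. This leaves a block of level $d-1$, and $x$ elsewhere. We call this {\em lowering} the block. A partial block is lowered to a partial block, which proves (1).

Take $c+1$ blocks of level $d\geq c+1$, and lower them to the levels $d,d-1,\dots,d-c$. Their first letters now make up the profile of $f$. Reading with $f$ leaves a single block, which we lower to level $d-c-1$.

Given $1+cj$ blocks, we merge $\lfloor(1+cj)/(c+1)\rfloor\geq j/2$ disjoint groups of $c+1$ blocks in this way. We lower the remaining blocks to the same level. This leaves $1+cj'$ blocks with $j'\leq j/2$. After $e$ such stages one block of level $0$ remains, which proves (2).

For (3), split the blocks into $cj-1$ single blocks and one group of $1+c(J-j)$ blocks, and apply (2) to each part.
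\end{proof}

The second lemma lets the player steer almost all coordinates, even when they start with the same value. Its proof uses an exponential potential, as is customary for balancing games \cite{Sp}. Iterated terms whose leaves are labeled according to their addresses also occur in Ol\v s\'ak's local loop lemma \cite{O3}.

\begin{lemma}\label{steer}
For every $N\geq2$ there is a binary term $\kappa$ of height $O(\log N)$ with the following property. Suppose that at most $N$ coordinates hold values $\kappa(p_i,q_i)$, and that one of $p_i,q_i$ is prescribed as the target of coordinate $i$. Then each of these coordinates can be forced to $p_i$ or $q_i$, in such a way that all but $O(\log^2N)$ of them reach their targets.
\end{lemma}

\begin{proof}
Let $s\geq2$ be the arity of $f$. Put
$$\lambda=s(s+3),\qquad\theta=\frac1{2\lambda^2},\qquad L=\lfloor4\lambda^2\ln N\rfloor+1.$$
Let $\kappa(p,q)$ be the full binary tree of depth $L\lambda$ whose levels, from the root down, carry the binary operations $f_1,\dots,f_s,f_1,\dots,f_s,\dots$ The leaves correspond to the $0$-$1$ strings of length $L\lambda$. A leaf is labeled by $q$ if its string contains more than $L(2s+3)$ ones, and by $p$ otherwise.

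Each coordinate reads $L$ {\em rounds} of $\lambda$ letters. If it reads $j$ ones in a round, then its {\em gain} in that round is $j-(2s+3)$ when its target is $q_i$, and $(2s+3)-j$ when its target is $p_i$. Gains are at most $\lambda$ in absolute value. A coordinate with positive total gain reaches its target.

\smallskip\noindent{\bf Claim.} {\em Any $s$ coordinates with the same kind of target can play a round so that their gains add up to at least $s$.}

Number the coordinates from $0$ to $s-1$. Coordinate $i$ first reads $i$ letters alone. Then all $s$ coordinates make $s(s+2)$ joint steps. Finally, coordinate $i$ reads its last $s-i$ letters alone. At each joint step, the current letters are $f_1,\dots,f_s$ in some order.

If the targets are the $p_i$, we read with $f$, which produces one $1$ per step. Since $s^2$ letters are read alone, the total number of ones is at most $s(s+2)+s^2=s(2s+2)$.

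If the targets are the $q_i$, we read with $g_0,\dots,g_c$ separately, which produces $c+1\geq2$ ones per step. The total is then at least $s(2s+4)$. This proves the claim.

\smallskip
Initially all coordinates are {\em active}. Before each round, we sort the active coordinates by kind of target and by total gain so far. We split each class into teams of $s$, and declare the fewer than $s$ left over inactive. The teams play the round as in the Claim. Inactive coordinates read all their remaining letters alone. There are $O(L)$ classes in each round, so only $O(L^2)$ coordinates ever become inactive.

Let $\Phi$ be the sum of $\exp(-\theta G)$ over the active coordinates, where $G$ is the total gain of the coordinate. We have $\exp(-\xi)\leq1-\xi+\xi^2$ for $|\xi|\leq1$. Members of a team start a round with equal $G$. So by the Claim, the round multiplies their contribution to $\Phi$ by at most
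$$1-\theta+\theta^2\lambda^2=1-\theta/2.$$
At the end, $\Phi\leq N\exp(-\theta L/2)<1$. Hence every active coordinate has positive total gain.
\end{proof}

In the main proof, the coordinates will be grouped into bundles, with at most $c$ coordinates left over. The third lemma deals with these. For a term $u$ in the variables $x$ and $z_h$, $h\in H$, let $[u]_h\in R$ be the coefficient of $z_h$ in the linear map assigned to $u$ by Lemma \ref{ring}.

\begin{lemma}\label{rest}
There are a finite set $\Sigma\subseteq F$ and a constant $C$ with the following property. Let $H$ be a finite set, and let $1\leq r\leq c$ be coprime to $c$. Let $u$ be a term of height $d$ in the variables $x$ and $z_h$, $h\in H$, such that $r[u]_h=1$ for all $h$.

Suppose that $r$ coordinates hold $u$, and that for all $a\in\Sigma$ and $h\in H$ we are given at least $C(d+1)$ bundles holding $az_h$. Then all these coordinates can be forced to hold variables, so that the number of copies of each $z_h$ is congruent to $1$ modulo $c$. A coordinate that held $az_h$ ends with $x$ or $z_h$.
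\end{lemma}

\begin{proof}
By Lemma \ref{affine}, we may choose for each $g\in R$ a binary term $\langle g\rangle$ of weight $g$, with $\langle0\rangle=x$. Let $\Sigma_0$ consist of the terms $\langle g\rangle$ and the terms $t(\langle g^1\rangle,\dots,\langle g^m\rangle)$, where $t$ is a basic operation and $g^1,\dots,g^m\in R$. This set is finite. Consider the following finitely many lists:
\begin{enumerate}
\item[(a)] $a$ together with $c-1$ copies of $a'$, where $a,a'\in\Sigma_0$ and $[a]=[a']$;
\item[(b)] the list $(y,\langle-1\rangle)$;
\item[(c)] $r(c-1)$ copies of $\langle-r^{-1}\rangle$, where $1\leq r\leq c$ is coprime to $c$.
\end{enumerate}
Their weight is $m\cdot1$, with $m=0$ in cases (a) and (b), and $m=1$ in case (c). For each such list $X$, fix profiles $\nu_1,\dots,\nu_q$ as in Lemma \ref{relation}. Let $\Sigma$ consist of $\Sigma_0$ and the entries of all these profiles.

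Suppose that some coordinates hold $az_h$, $a\in X$. For each entry $b$ of $\nu_1+\dots+\nu_q$, take an unused bundle holding $bz_h$. The list $X+c(\nu_1+\dots+\nu_q)$ is a union of $m+cq$ profiles. Reading with the corresponding terms leaves exactly $m+cq$ copies of $z_h$, and $x$ elsewhere. We call this {\em discharging} the coordinates.

In particular, we can {\em exchange} a coordinate holding $az_h$ for one holding $a'z_h$, whenever $a,a'\in\Sigma_0$ have the same weight. To do so, take a bundle holding $a'z_h$, and discharge $c-1$ of its members together with the given coordinate. This uses $O(1)$ bundles and produces a multiple of $c$ copies of $z_h$.

Now consider one of the $r$ coordinates holding $u$. For each $h$, take a bundle holding $\langle-r^{-1}\rangle z_h$. Make one of its members the {\em $h$-companion} of our coordinate, and put the other $c-1$ aside. We maintain the following condition: when our coordinate holds a subterm $v$ of $u$, its $h$-companion holds $\langle-[v]_h\rangle z_h$ for each $h$.

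Suppose that $v=t(v_1,\dots,v_m)$ for a basic operation $t$. By Lemma \ref{ring}, we can exchange the $h$-companion for a coordinate holding
$$t\bigl(\langle-[v_1]_h\rangle z_h,\dots,\langle-[v_m]_h\rangle z_h\bigr).$$
We do this for every $h$, and then make a move with $t$ on our coordinate and all its companions. Every outcome satisfies the condition, with some $v_j$ in place of $v$.

After at most $d$ such steps, $v$ is a variable. If $v=x$, then all companions hold $x$. If $v=z_h$, then the $h$-companion holds $\langle-1\rangle z_h$ and the other companions hold $x$. In this case we discharge our coordinate and its $h$-companion, using (b).

We treat all $r$ coordinates in this way. At that point, the number of copies of each $z_h$ produced is a multiple of $c$. For each $h$, we then discharge the $r(c-1)$ coordinates put aside, using (c). This makes the number of copies of $z_h$ congruent to $1$.

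We have used $O(d+1)$ bundles of each kind. Finally, we evaluate the unused bundles, which does not change the residues.
\end{proof}

\begin{theorem}\label{main}
Let $\var V$ be an idempotent variety of finite signature such that $R(\var V)$ is finite of characteristic $c$. For all sufficiently large $n$, the following are equivalent.
\begin{enumerate}
\item $\var V$ has an $n$-ary WNU term.
\item $n$ is coprime to $c$.
\item $\var V$ has WNU terms of all arities $k$ with $n\leq k\leq n^2$ and $k\equiv n\pmod c$, and these can be chosen with the same binary part.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(3)\Rightarrow(1)$ is trivial. If $a$ is the binary part of an $n$-ary WNU term, then $n[a]=1$ in $R$. This gives $(1)\Rightarrow(2)$.

For $(2)\Rightarrow(3)$, let $1\leq r\leq c$ be congruent to $n$ modulo $c$. Put $\ell=\lceil\log_2n\rceil$ and $J=\ell^4$. Let $e$ be the least integer with $2^e>J$, and put
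$$H=W_{(c+1)e},\qquad M=1+c\lfloor J/2\rfloor.$$
Since $e=O(\log\ell)$, we have $|H|=\ell^{O(1)}$. Let $\Sigma$ be as in Lemma \ref{rest}, and let $\kappa$ be as in Lemma \ref{steer} for $N=n^2$.

We work in the free algebra on $x$ and $z_h$, $h\in H$. The {\em target list} contains, for each $h\in H$,
\begin{itemize}
\item $\ell^3$ copies of $az_h$, for each $a\in\Sigma$, and
\item $J$ copies of the block $(wz_h)_{w\in H}$.
\end{itemize}
It has $\ell^{O(1)}$ entries. Let $U$ be a full binary tree of operations $\kappa$, of depth $O(\log\ell)$, whose leaves carry $x$ and all the different entries of the target list.

\smallskip\noindent{\bf Claim 1.} {\em There is a term $u$ of height $O(\ell\log\ell)$ such that $r[u]_h=1$ for all $h$, and $U$ occurs in $u$ below exactly $|R|$ nested operations $\kappa$.}

Let $K$ be the full binary tree of operations $\kappa$ of depth $|R|$, with distinct variables at its leaves. The weights $[K_1],[K_2],\dots$ add up to $1$, and there are more than $|R|$ of them. The right ideals generated by the initial segments of this sequence cannot increase strictly at every step. So for some $i$, the weights $[K_j]$ with $j\neq i$ generate $R$ as a right ideal. Hence there are $g_{jh}\in R$ such that
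$$[K_i][U]_h+\sum_{j\neq i}[K_j]g_{jh}=r^{-1}\qquad\text{for all }h\in H.$$

Let $p$ be the term in Lemma \ref{affine}. We have $[p(v,x,v')]_h=[v]_h+[v']_h$. For $j\neq i$, combine the terms $\langle g_{jh}\rangle z_h$, $h\in H$, by a balanced tree of operations $p(\,\cdot\,,x,\,\cdot\,)$. This gives a term $v_j$ of height $O(\log\ell)$ with $[v_j]_h=g_{jh}$ for all $h$.

Let $u$ be obtained from $K$ by substituting $U$ for the $i$-th variable, and $v_j$ for the $j$-th variable when $j\neq i$. As $\kappa$ has height $O(\ell)$, the term $u$ has height $O(\ell\log\ell)$. This proves the claim.

\smallskip
Now let $n\leq k\leq n^2$ and $k\equiv n\pmod c$.

\smallskip\noindent{\bf Claim 2.} {\em The constant $k$-tuple $(u,\dots,u)$ can be forced to hold exactly $M$ copies of each $z_h$, and $x$ elsewhere.}

Set $r$ coordinates aside, and divide the others into bundles. For large $n$, there are more bundles than entries in the target list. Assign the entries to different bundles, and assign $x$ to the remaining bundles.

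We apply Lemma \ref{steer} to the bundles $O(\log\ell)$ times. We steer them first to $U$, and then to their assigned leaves of $U$. A bundle that misses its target at some stage is {\em lost}. The number $E$ of lost bundles is $O(\ell^2\log\ell)$.

We evaluate each lost bundle. It then holds $c$ copies of a variable.

At most $E$ of the blocks in the target list contain a lost bundle. The remaining bundles of such a block form a partial block of bundles. By Lemma \ref{blocks}(1), we force it to hold either no copy or $c$ copies of its variable $z_h$, and $x$ elsewhere.

For all $a\in\Sigma$ and $h\in H$, at least $\ell^3-E$ bundles have reached their assigned value $az_h$. By Claim 1, this is enough for Lemma \ref{rest} when $n$ is large. We apply that lemma to these bundles and the $r$ coordinates set aside.

Outside the intact blocks, every coordinate now holds a variable. Let $n_h$ be the number of copies of $z_h$ among these coordinates. Then
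$$n_h\equiv1\pmod c\qquad\text{and}\qquad n_h\leq r+c|\Sigma|\ell^3+2cE=O(\ell^3).$$
So for large $n$, the integer $j_h=(M-n_h)/c$ satisfies $1\leq j_h\leq J/2$.

The intact blocks of bundles over $z_h$ amount to $cJ_h$ blocks of coordinates, where $J/2\leq J-E\leq J_h\leq J<2^e$. By Lemma \ref{blocks}(3), we force them to hold exactly $cj_h$ copies of $z_h$. The total number of copies of $z_h$ is then $M$, which proves the claim.

\smallskip
Finally, consider the homomorphism to $\alg F$ that fixes $x$ and sends $z_h$ to $hy$. Let $a$ be the image of $u$. By Claim 2, the $k$-tuple $(a,\dots,a)$ lies in the subalgebra generated by tuples that consist of $M$ blocks of level $(c+1)e$ over $y$, and of copies of $x$.

By Lemma \ref{blocks}(2), each of these tuples can be forced to a unit tuple. Hence $(a,\dots,a)$ is a profile. In other words, $\var V$ has a $k$-ary WNU term with binary part $a$. The term $a$ does not depend on $k$.
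\end{proof}

From now on, varieties are arbitrary. They need not be idempotent, and their signature may be infinite.

\begin{theorem}\label{sd}
For any variety $\var V$, the following are equivalent.
\begin{enumerate}
\item $\var V$ is congruence meet-semidistributive.
\item For all sufficiently large $n$, $\var V$ has WNU terms of all arities from $n$ to $n^2$ with the same binary part.
\item For some $n\geq2$, $\var V$ has WNU terms of arities $n$ and $n+1$ with the same binary part.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Lemma \ref{ring}, every idempotent Maltsev condition satisfied by $\var V$ holds in the variety of $R(\var V_{\Id})$-modules. So $R(\var V_{\Id})$ is the zero ring, by Theorem \ref{KS}.

The equality $[y]=0$ follows from the profiles of finitely many idempotent terms. Let $\var W$ be the variety generated by the reducts of the algebras of $\var V$ to these terms. Then $\var W$ is idempotent and of finite signature, and $R(\var W)$ is the zero ring. Theorem \ref{main} with $c=1$ gives (2).

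The implication $(2)\Rightarrow(3)$ is trivial. Suppose that the identities in (3) hold in a variety of modules. All coefficients of the two terms then equal one scalar $g$, and $ng=(n+1)g=1$. Hence $0=1$, and the variety is trivial. By Theorem \ref{KS}, this proves $(3)\Rightarrow(1)$.
\end{proof}

\begin{corollary}
Every congruence meet-semidistributive variety, and so every congruence distributive variety, has WNU terms of all but finitely many arities.
\end{corollary}

Theorem \ref{main} also gives a new proof that a locally finite Taylor variety has a WNU term. Its reduct to finitely many idempotent terms witnessing the Taylor property is again locally finite and Taylor. By Lemma \ref{affine}, the ring of this reduct is finite.

We finish by combining Theorem \ref{sd} with the main theorem of \cite{GMZ}. That theorem says that a variety is Hobby-McKenzie if and only if, in each of its compatible reflexive digraphs, any two vertices of a strong component are joined by a path of double edges. By \cite{KK}, a variety is congruence join-semidistributive if and only if it is both Hobby-McKenzie and congruence meet-semidistributive.

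\begin{corollary}
A variety is congruence join-semidistributive if and only if it satisfies both of the following.
\begin{enumerate}
\item In each of its compatible reflexive digraphs, any two vertices of a strong component are joined by a path of double edges.
\item It has WNU terms of two consecutive arities with the same binary part.
\end{enumerate}
\end{corollary}

\section{Conclusion}

For the existence of WNU terms, local finiteness can be replaced by the finiteness of a single ring. For meet-semidistributive varieties this ring vanishes, and no finiteness assumption remains.

The condition on a ternary and a $4$-ary WNU term from \cite{KKVW} thus extends to all varieties, once $3$ and $4$ are replaced by $n$ and $n+1$. No fixed $n$ can serve in Theorem \ref{sd}(3), since meet-semidistributivity is not a strong Maltsev condition, by a result of Moorhead \cite{Mo}.

We leave two questions open. First, does Theorem \ref{main} remain true if the ring is only assumed to have finite characteristic? Proposition \ref{terms} and Lemmas \ref{blocks} and \ref{steer} need no more than that, but Lemma \ref{rest} uses the finiteness of the ring. Second, our arities are large. Does every congruence join-semidistributive variety have a ternary WNU term?

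\end{document}
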